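# Parallel Motion Planning for Multiple Unit-Ball Robots in $\mathbb{R}^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how quickly $m$ labeled unit-ball robots of unit speed can reach their targets among polyhedral obstacles, when they may all move at once. We assume that the start and target positions have disjoint *revolving areas*, and we assume nothing about clearance elsewhere. The known algorithms for this setting move one robot at a time, so their makespan may exceed the optimum by a factor of $\Theta(m)$. In the plane we give an $O(\log m)$-approximation algorithm for arbitrary polygonal workspaces, including those with long corridors in which robots cannot pass each other. Its running time is polynomial in $m$, in the complexity of the workspace and in its diameter. We then show that this result is special to the plane. For every $\varepsilon>0$, the makespan is NP-hard to approximate within $2^{(\log m)^{1-\varepsilon}}$ in $\mathbb{R}^3$, and within $m^{1-\varepsilon}$ in $\mathbb{R}^d$ for every $d\geqslant4$.

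## 1 Introduction

In *multi-robot motion planning* we must bring each robot from its start position to its target position, without collisions with the obstacles or with other robots. A fleet is useful mainly because its members work in parallel. A central measure of a plan is therefore its *makespan*, the time until the last robot arrives.

### 1.1 Previous Work

Deciding whether a plan exists is PSPACE-hard, even for unit discs in a polygon with holes [1]. Efficient algorithms for many robots therefore assume some spacing around the start and target positions. Most of them treat the *unlabeled* problem, in which any robot may cover any target [2,14,24].

For the labeled problem, Solomon and Halperin [23] introduced revolving areas, in which a waiting robot can give way to a moving one. They obtained a complete algorithm for unit balls in any dimension. Agarwal, Geft, Halperin and Taylor [4] approximated the total path length in the plane within a constant factor. Both algorithms move the robots one after the other, and the latter guarantees a factor of $O(m)$ for the makespan.

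Demaine et al. [12] approximate the makespan of well-separated discs within a constant factor when there are no obstacles. Among obstacles, the makespan is NP-hard to minimize already for two squares [3], and approximation schemes are known for a constant number of polygonal robots [7]. Its discrete version is NP-hard even on trees [15]. We know of no sublinear approximation factor for many labeled discs among arbitrary obstacles.

In packet routing, Leighton, Maggs and Rao [17] showed that paths of congestion $C$ and dilation $D$ can be scheduled in $O(C+D)$ steps. Packets, however, can overtake one another at every node, and robots in a corridor cannot.

### 1.2 Contribution

We show that the approximability of the makespan depends strongly on the dimension.

- For $d=2$ it can be approximated within $O(\log m)$ (Theorem 2).
- For $d=3$ it is NP-hard to approximate within $2^{(\log m)^{1-\varepsilon}}$ (Theorem 3). This rules out every polylogarithmic factor.
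- For $d\geqslant4$ it is NP-hard to approximate within $m^{1-\varepsilon}$ (Theorem 4). Moving one robot at a time along near-shortest paths loses only $O(m)$, so here little more can be guaranteed.

The algorithm has two ingredients. The first is geometric. Two discs may overlap through gaps between obstacles although their paths are far apart in the free space. We prove that in the plane such discs can always get past each other in constant time. This reduces the problem, with constant loss, to pebble motion on a graph of bounded degree. The second ingredient executes a packet-routing schedule with pebbles, at a logarithmic slowdown. Its hierarchy of buffers is modeled on the tape simulation of Hennie and Stearns [16].

**Remark** Unlike [23], we require the revolving areas to be disjoint. The running time depends polynomially on the diameter of the workspace, measured in robot radii, and the constant in the approximation factor is very large. The hardness results hold with disjoint revolving areas and polynomial diameter.

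## 2 Algorithmic Framework

### 2.1 Preliminaries and Assumptions

The workspace $\mathcal{W}\subset\mathbb{R}^d$ is a bounded polyhedral set of complexity $n$, and $d$ is fixed. The obstacle space $\mathcal{O}$ is the closure of its complement. The free space $\mathcal{F}$ consists of the points at distance at least 1 from $\mathcal{O}$.

A *plan* of makespan $t^*$ consists of $m\geqslant2$ paths $\gamma_i:[0,t^*]\to\mathcal{F}$ of speed at most 1, from $s_i$ to $t_i$, with $\|\gamma_i(t)-\gamma_j(t)\|\geqslant2$ for all $t$ and $i\neq j$. We denote the infimum of the makespans by $\mathrm{OPT}$.

For each of the $2m$ start and target positions $z$ we are given a *revolving area*. This is an open ball of radius 2, centered at a point $c_z$, that avoids $\mathcal{O}$ and contains the open unit ball around $z$. These $2m$ balls are pairwise disjoint, so $\mathrm{OPT}\geqslant2$. We assume that $s_i$ and $t_i$ are connected in $\mathcal{F}$, as otherwise there is no plan.

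The open unit ball around $c_z$ is the *core* of $z$. Let $\mathcal{F}^\circ$ be $\mathcal{F}$ minus all the cores. It is the free space obtained by adding the centers as point obstacles. The boundary of each core lies in $\mathcal{F}^\circ$, and we fix a point $e_z$ on it. A path in $\mathcal{F}$ with endpoints in $\mathcal{F}^\circ$ can be rerouted along these boundaries. The new path lies in $\mathcal{F}^\circ$, is at most $\pi/2$ times longer, and stays within distance 2 of the old one.

Until Section 5 we let $d=2$, and we use the real RAM model, with arc lengths as a primitive. A *geodesic* is a shortest path in $\mathcal{F}^\circ$, parametrized by length, and $\mathrm{gd}$ denotes the geodesic distance. Geodesics can be computed in polynomial time, and they consist of segments and unit-radius arcs joined with continuous tangent [10]. Hence

$$\|\gamma(t+h)-\gamma(t)-h\gamma'(t)\|\leqslant h^2/2. \tag{1}$$

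The following lemma is similar in spirit to Lemma 6 of [23].

**Lemma 1.** *If $x$ is the midpoint of a geodesic $\gamma$ of length 3, and $y\in\mathcal{F}^\circ$ satisfies $\|x-y\|\leqslant1/4$, then $\mathrm{gd}(x,y)\leqslant1$.*

*Proof.* Let $x'$ be a point of $\gamma$ nearest to $y$, so $\|x-x'\|\leqslant1/2$. A subarc of length $h\leqslant3/2$ has a chord of length at least $\sin h$, so $x'$ is within arc length $\pi/6$ of $x$. In particular, $y-x'$ is perpendicular to the unit tangent $\tau$ at $x'$. It suffices to show that the segment $x'y$ lies in $\mathcal{F}^\circ$.

Suppose that an obstacle point or a center $o$ is at distance less than 1 from the segment. Both endpoints are at distance at least 1 from $o$. Hence $o=x'+u+b\tau$, where $\|u\|\leqslant1/4$ and $1/2<|b|<1$. Follow $\gamma$ from $x'$ for length $1/2$ in the direction of $b\tau$. By (1), we reach a point within $1/8+1/4+1/2<1$ of $o$, a contradiction. $\square$

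By Lemma 1, points spaced 2 apart along a geodesic, away from its ends, are more than $1/4$ apart in the plane. We may therefore fix a constant $\lambda$ such that every geodesic of length $\lambda$ has Euclidean diameter at least 60.

### 2.2 Algorithm Overview

We build a roadmap $G$ of bounded degree, in which each revolving area is represented by a leaf. We choose paths in $G$ whose congestion and dilation are $O(\mathrm{OPT})$, and we schedule the robots along them as pebbles. Finally, we turn each step of this schedule into a continuous motion of constant duration.

Sections 2.3 and 2.4 develop the local maneuvers, and Section 2.5 constructs the roadmap. Section 3 computes the schedule, and Section 4 combines the parts.

### 2.3 Retraction

A robot is either *active*, in which case it lies in $\mathcal{F}^\circ$, or *parked* at a center $c$. Parked robots give way by a variant of the retraction of [23]. For $a\in\mathcal{F}^\circ$ define

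$$\rho_c(a)=a+2\,\frac{c-a}{\|c-a\|}\quad\text{if }\|c-a\|<2,\qquad\text{and }\rho_c(a)=c\text{ otherwise.}$$

This point is within distance 1 of $c$ and at distance at least 2 from $a$. The map is 1-Lipschitz. Indeed, for points at distances $r,r'\in[1,2]$ from $c$ and at angle $\theta$, the images have squared distance $(r-r')^2+2(2-r)(2-r')(1-\cos\theta)$.

**Definition 1.** *A pair $a,b\in\mathcal{F}^\circ$ is* safe *if $\|a-b\|\geqslant2$, every center $c$ with $\|c-a\|<2$ satisfies $\|c-b\|\geqslant2$ and $\|\rho_c(a)-b\|\geqslant2$, and the same holds with $a$ and $b$ exchanged.*

Suppose that the active robots move so that all their pairs are safe. Keep each parked robot at $\rho_c(a)$ if some active robot $a$ is within distance less than 2 of $c$, and at $c$ otherwise. Parked robots then stay in their disjoint revolving areas and move at speed at most 1, and there are no collisions. Thus we only need to keep pairs of active robots safe.

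With a single active robot this works in every dimension. Moving the robots one at a time therefore gives makespan $O(m\cdot\mathrm{OPT})$.

**Lemma 2.** *Let $a,b\in\mathcal{F}^\circ$ and $\eta=10^{-6}$.*

1. *If $\|a-b\|\geqslant4$, then the pair is safe.*
2. *If the segment $ab$ contains a point $o\in\mathcal{O}$, then the pair is safe.*
3. *If in addition $\|a-o\|,\|b-o\|\geqslant1.01$, then every pair $a',b'\in\mathcal{F}^\circ$ with $\|a-a'\|,\|b-b'\|\leqslant\eta$ is safe.*

*Proof.* For the first claim, note that if $\|c-a\|<2$, then both $c$ and $\rho_c(a)$ are within distance 2 of $a$.

For the others, let $o=(0,0)$, $a=(-u,0)$ and $b=(v,0)$, where $u,v\geqslant1$. Let $c=(x,h)$ be a center with $\|c-a\|\leqslant2.2$, and assume that $h\geqslant0$. We have $x^2+h^2\geqslant4$. Hence $x\leqslant0$, as otherwise $\|c-a\|^2\geqslant5$. It follows that $\|c-b\|^2\geqslant5$. The vector $\rho_c(a)-c$ has length at most 1 and a nonnegative second coordinate, so

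$$\|\rho_c(a)-b\|^2\geqslant(v-1-x)^2+h^2\geqslant4+(v-1)^2.$$

By symmetry this proves the second claim. If $u,v\geqslant1.01$, then all the required inequalities hold with slack greater than $2\cdot10^{-5}$. The third claim follows because $\rho_c$ is 1-Lipschitz. $\square$

### 2.4 Passing

A robot may block a neighboring corridor wherever it stands in its own. The next proposition shows that two robots can nevertheless pass, by turning around an obstacle point between them. This is the step that fails in higher dimensions.

**Proposition 1.** *Let $\alpha:[-1,A+1]\to\mathcal{F}^\circ$ and $\beta:[0,B]\to\mathcal{F}^\circ$ be geodesics of length $O(1)$, at geodesic distance more than 200 from each other. Assume that $\|\alpha(0)-\alpha(A)\|\geqslant20$, and that both ends of $\beta$ are at distance at least 10 from $\alpha([0,A])$. Then there is a path of length $O(1)$ from $(0,0)$ to $(0,B)$ in the $(s,t)$-plane, along which the pair $\alpha(s),\beta(t)$ is safe.*

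*Proof.* Choose a maximal subset of $\mathcal{O}$ with pairwise distances at least $1/2$, and call its points *posts*. Let $\Sigma$ be the set of $(s,t)\in[0,A]\times[0,B]$ for which the segment $\alpha(s)\beta(t)$ has length at least 5 or contains a post. This set is closed, and it contains the sides $t=0$ and $t=B$.

*These two sides lie in one component of $\Sigma$.* Otherwise, the complement of $\Sigma$ contains a path from the side $s=0$ to the side $s=A$. Let $\Gamma$ be the closed curve formed by $\alpha([0,A])$, the last segment of this path, a subarc of $\beta$, and the first segment. The moving segment contracts $\Gamma$ without meeting a post. Hence $\Gamma$ has winding number 0 around every post.

Take a circle around $\alpha(0)$, of radius in $(9,11)$, that crosses $\alpha$ and $\beta$ transversally. The first segment is within distance 5 of $\alpha(0)$, and the last is at distance more than 15. Along the circle, the winding number of $\Gamma$ jumps by $\pm1$ at each crossing, and the jumps at the crossings with $\alpha$ sum to $\pm1$.

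Consider the arcs between consecutive crossings. If every arc that joins $\alpha$ to $\beta$ had winding number 0, then the jumps in each maximal run of crossings with $\alpha$ would sum to 0. So some arc from $\alpha$ to $\beta$ has nonzero winding number.

This arc lies in $\mathcal{F}$. Indeed, suppose that a point $p$ inside it is at distance less than 1 from some $o\in\mathcal{O}$. The open unit disc around $o$ misses $\alpha$, $\beta$ and the two segments. It contains both $p$ and a post, so the winding number at $p$ is 0, a contradiction. The geodesic distance between $\alpha$ and $\beta$ is thus at most $(\pi/2)\cdot22\pi<200$, contrary to the assumption.

*The set $\Sigma$ is covered by $O(1)$ cells and curves of length $O(1)$ that consist of safe pairs.* Divide the rectangle into $O(1)$ closed cells of side at most $\eta$. Suppose that a cell contains a pair at distance at least 5, or a pair as in Lemma 2(3). Then the whole cell is safe.

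In any other cell, every point $(s_0,t_0)\in\Sigma$ has a post $o$ on its segment, within distance 1.01 of one endpoint. Only $O(1)$ posts can occur. Fix one, and assume that this endpoint is $\beta(t_0)$; the other case is symmetric.

For $|t-t_0|\leqslant0.01$ we have $\|\beta(t)-o\|\leqslant1.02$. The tangent at $\beta(t)$ makes an angle of at least $60^\circ$ with the line to $o$. Otherwise, by (1), moving $1/4$ along $\beta$ would bring us within

$$\sqrt{1.02^2-1.02/4+1/16}+1/32<1$$

of $o$. So the polar angle of $\beta(t)$ around $o$ is monotone and changes at rate at least $1/2$. The polar angle of $\alpha(s)$ changes at rate at most 1.

Hence, for each $s$ with $|s-s_0|\leqslant\eta$, exactly one such $t$ puts $o$ on the segment, and $t$ is a 2-Lipschitz function of $s$. The graph of this function is safe by Lemma 2(2). It contains all the points of the cell whose segment passes through $o$.

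By the first part, a chain of these closed cells and curves joins $(0,0)$ to $(0,B)$. It contains a path of length $O(1)$. $\square$

The cells and curves are determined by polynomially many segments and arcs, so the path can be computed in polynomial time.

### 2.5 Constructing the Roadmap

Let $\mu=\lambda+200$, and let $R\geqslant10\mu$ be a sufficiently large constant. Take a point in each cell of the vertical decomposition of $\mathcal{F}^\circ$, refined by the unit grid. Among these points choose a maximal set of *anchors* with pairwise geodesic distances at least $R$. A component of $\mathcal{F}^\circ$ with a single anchor has geodesic diameter $O(R)$. We call it *small* and leave it out of the roadmap.

***Vertices*** From each remaining anchor draw a geodesic of length $R/10$. Cut from it $\Omega(R/\lambda)$ *candidates* of length $\lambda$, at distance at least 2 along it from each other and from its ends. By Lemma 1, the midpoints of all the candidates are more than $1/4$ apart. So each candidate is within distance 40 of $O(\lambda^2)$ others, a bound that does not depend on $R$.

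If the vertices of a graph of maximum degree $\Delta$ are divided into classes of size at least $25\Delta$, then there is an independent set with one vertex from each class [5]. It can be found in expected polynomial time [21]. For large $R$ we can thus choose one candidate per anchor, so that the chosen ones are more than 40 apart. We call them *tracks*.

The vertices of $G$ are the midpoints $w$ of the tracks $\alpha_w$. Their pairwise geodesic distances are at least $0.8R$. Every point outside the small components is within geodesic distance $1.2R$ of a vertex.

***Edges*** Join $u$ and $v$ if $\mathrm{gd}(u,v)\leqslant3R$ and a fixed geodesic between them has geodesic distance more than $\mu$ from all other vertices. If a vertex $w$ violates the last condition, then both $\mathrm{gd}(u,w)$ and $\mathrm{gd}(w,v)$ are at most $\mathrm{gd}(u,v)-0.8R+2\mu\leqslant\mathrm{gd}(u,v)-R/2$. By induction, any two vertices with $\mathrm{gd}(u,v)\leqslant3R$ are joined by $O(1)$ edges.

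For each start or target position $z$ we add a leaf, its *garage*. It is joined to the vertex geodesically nearest to $e_z$, by a geodesic from $e_z$. This geodesic also keeps geodesic distance more than $\mu$ from the other vertices, since any such vertex would be nearer to $e_z$. The degrees in $G$ are bounded, as its vertices are 40 apart.

A *schedule* on $G$ is a sequence of *steps*. In a step, some robots move along pairwise vertex-disjoint edges into empty vertices.

**Lemma 3.** *There are simple paths in $G$, one between the two garages of each robot outside the small components, such that each path has $O(\mathrm{OPT})$ edges and each vertex lies on $O(\mathrm{OPT})$ paths.*

*Proof.* Take a plan of makespan at most $2\,\mathrm{OPT}$. Extend each path to $e_{s_i}$ and $e_{t_i}$, reroute it into $\mathcal{F}^\circ$, and sample it at unit intervals. Replace each sample by a nearest vertex, join consecutive vertices by $O(1)$ edges, and erase loops.

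If the resulting path visits $w$, then the robot spends at least one unit of time in a disc of radius $O(1)$ around $w$. This disc holds $O(1)$ robots at any moment, so $O(\mathrm{OPT})$ paths visit $w$. $\square$

**Lemma 4.** *Each step of a schedule on $G$ can be carried out by the robots in $O(1)$ time.*

*Proof.* Between steps, a robot in a garage is parked, and a robot at a vertex $w$ is active and stands at $w$. Consider first a single move, along a geodesic $\beta$.

There are $O(1)$ other occupied vertices $w$ whose tracks come within distance 10 of $\beta$. Each such track has a subarc $\alpha'_w$ whose endpoints are 20 apart and which is at distance at least 10 from both ends of $\beta$. Indeed, an end that is a vertex is 40 away. If an end is $e_z$, start at a point of the track at distance at least 30 from $e_z$, and follow the track until reaching distance 20 from that point.

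Bring the robot of $w$ along its track to the beginning of $\alpha'_w$. No other active robot is now near an end of $\beta$, so the moving robot can travel between $c_z$ and $e_z$ when necessary.

As this robot traverses $\beta$, consider the maximal portions that lie within distance 10 of some $\alpha'_w$. Only $O(1)$ of them come within distance 4 of it. On these portions we apply Proposition 1. All other pairs of active robots are at least 4 apart, and hence safe. Finally, we return the displaced robots to their vertices.

A move takes $O(1)$ time and involves a region of diameter $O(1)$. Split the moves of a step into $O(1)$ classes of distant moves, and execute each class in parallel. $\square$

## 3 Scheduling on the Roadmap

**Theorem 1.** *Let $G$ have bounded degree, and let the starts and targets of $m$ robots be distinct leaves. Suppose that we are given a simple path for each robot, such that each path has at most $T$ edges and each vertex lies on at most $T$ paths. Then a schedule with $O(T\log\min\{m,T\})$ steps can be computed in expected polynomial time.*

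It suffices to prove the bound $O(T\log T)$. Indeed, if $T>m^2$, replace the paths by shortest paths, breaking ties consistently so that any two meet in at most one subpath. Mark the garages, their neighbors, and the branch vertices of the union. These $O(m^2)$ vertices split the union into chains. Let $\sigma=\lceil T/m^2\rceil$, and shorten each chain of length $L$ to length $\lceil L/\sigma\rceil$. The new instance has $T=O(m^2)$, and each of its steps can be simulated by $\sigma$ original steps.

We assume that $T$ exceeds a suitable constant. Below, sets of vertices do not include garages unless we say so, and a garage is *in* a set if its neighbor is.

### 3.1 Basic Operations

***Unlabeled motion*** Every permutation on a tree with $N$ vertices is a product of at most $3N$ rounds of swaps along matchings [6]. Omit the swaps of two robots and of two empty vertices. It follows that in a connected set of $N$ vertices, any set of occupied positions can be changed into any other of the same size in $O(N)$ steps.

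***Pipelining*** Suppose that $O(N)$ robots in a tree with $N$ vertices must pass through a vertex, arriving from some of its branches and leaving into others. Let the $i$'th robot travel without stopping and pass this vertex at time $N+3i$. This is a legal schedule of $O(N)$ steps, provided that no route contains the origin of a later robot or the destination of an earlier one.

**Lemma 5.** *Robots whose garages all lie in a connected set of $N$ vertices can be routed within this set in $O(N)$ steps.*

*Proof.* Take a centroid of a spanning tree. For each of the $O(1)$ ordered pairs of its branches, counting garages, pipeline the robots that go from the first branch to the second. Then recurse on the branches in parallel. Their sizes are at most $N/2$. $\square$

To reorder robots we use the analog of a railway yard. A set of vertices in a rooted tree is *closed downward* if it contains all descendants of its members.

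**Definition 2.** *A* $k$-yard *is a tree in $G$ consisting of a* trunk *with at least $k$ vertices, joined by an edge to the root of a tree that contains two disjoint downward-closed sets of $k$ vertices each.*

A rooted tree of height $h$ with at least $h+2k$ vertices has two such sets. Take the first $k$ vertices of the left-to-right postorder and the first $k$ of the right-to-left postorder. If they shared a vertex $v$, they would cover everything except the at most $h$ proper ancestors of $v$, which is impossible.

**Lemma 6.** *Let $Y$ be a connected set of $N$ vertices that contains a $k$-yard and at most $k$ robots.*

1. *Any two disjoint sets of robots in $Y$ of equal size can exchange their sets of positions in $O(N)$ steps, with all other robots returning to their places.*
2. *Any permutation of the robots in $Y$ can be carried out in $O(N\log N)$ steps.*

*Proof.* Gather the robots in the trunk by an unlabeled motion, which we reverse at the end. Order the occupied positions by their distance from the root.

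Given a two-coloring of the robots, pipeline them in this order into the two downward-closed sets, according to color, filling each set from the deepest vertex up. Then run backward the motion for another coloring with the same class sizes. In $O(N)$ steps this moves any chosen set of robots to any chosen set of occupied positions, and it preserves the order within both classes.

Radix sort now proves the second claim. For the first, two such passes sort the robots stably into three classes: the others, the first set, and the second set. Perform this sort, and then undo the corresponding sort of the desired arrangement. $\square$

### 3.2 Channels

Let $B(w,r)$ denote the ball of radius $r$ around $w$ in the current graph. As long as some vertex satisfies $|B(w,6T)|\leqslant100T$, we do the following. We set aside the robots whose paths meet $B(w,T)$, assign them to $Y_w=B(w,2T)$, which contains their paths, and delete $B(w,T)$.

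If $|B(w,T)|<T$, then $Y_w$ is an entire component and is deleted, so the sets of this kind are disjoint. Every other set $Y_w$ meets at most 100 later sets of its own kind, because their deleted balls are disjoint subsets of $B(w,6T)$. Thus the sets fall into $O(1)$ classes of disjoint sets. By Lemma 5, all the robots set aside can be routed in $O(T)$ steps.

From now on $G$ is the remaining graph, in which

$$|B(w,6T)|>100T\quad\text{for every vertex }w. \tag{2}$$

**Definition 3.** *Let $X$ be a connected set with two distinct vertices, its* gates*, such that no other vertex of $X$ has a neighbor outside $X$. A gate is* live *if it has such a neighbor. The* spine *is a fixed shortest path in $X$ between the gates. Its length $L$ is the* length *of $X$, and the number of vertices off the spine is the* excess*. We call $X$ a* channel *if its excess is at most $L/4$, or if some gate is not live and its excess is at most $L/2$.*

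Every channel has $L<20T$ and $|X|<40T$. To see this, take spine vertices spaced $13T$ apart and at least $7T$ from the gates. Their balls of radius $6T$ are disjoint subsets of $X$. So (2) gives $2L\geqslant|X|\geqslant100(L-14T)/13$. In particular, every channel has a live gate.

Let $K$ be a large constant, divisible by 100. We repeatedly *select* a longest channel that is disjoint from those already selected, as long as its length is at least $100K$. This takes polynomial time, since a channel is determined by its gates and by a choice among the $O(1)$ adjacent components that remain when they are removed.

In the next two statements, the hidden constants do not depend on $K$.

**Proposition 2.** *Let $\ell=2^jK$, where $j\geqslant0$ is an integer.*

1. *Every live gate of a selected channel of length at least $50\ell$ lies in an $(\ell/100)$-yard with at most $5\ell$ vertices.*
2. *Every vertex outside the selected channels is within distance $O(K)$ of a $(K/100)$-yard with $O(K)$ vertices.*

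The proof is given in Appendix A. We call the gates in the first claim *$\ell$-gates*. For an $\ell$-gate $g$, let $Q_g$ be the part of the spine within $100\ell$ edges of $g$. Many of the yards may overlap, and the next lemma removes this difficulty.

**Lemma 7.** *There are connected sets $Y_g\supseteq Q_g$ of size $O(\ell)$, one for each $\ell$-gate, each containing an $(\ell/100)$-yard, that fall into $O(1)$ classes of pairwise disjoint sets.*

*Proof.* Call an $\ell$-gate *crowded* if two other $\ell$-gates are within distance $10\ell$ of it. If $g$ is not crowded, let $W_g$ be the yard of Proposition 2. Each of these yards meets at most one other.

Choose a maximal set of crowded gates with pairwise distances greater than $20\ell$. Grow a shortest-path forest from them, and keep its paths to the $\ell$-gates within distance $20\ell$. The forest contains all crowded gates, and each tree contains at least three $\ell$-gates. Its paths are too short to traverse a channel of length $50\ell$, so they meet such channels only at gates. We may therefore attach to each $\ell$-gate of the forest, as a pendant *tail*, the next $\ell/100$ vertices of its spine.

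Order the $\ell$-gates of each tree cyclically, by depth-first search. For a crowded $g$, let $W_g$ consist of the tree paths from $g$ to the next two gates, together with the three tails. This is a yard of size $O(\ell)$, whose trunk is the tail of $g$.

Each edge lies on at most two paths between consecutive gates, so each vertex lies in $O(1)$ of these yards. They are subtrees of a forest. Their intersection graph is therefore chordal with bounded clique number, and it is $O(1)$-colorable.

Let $Y_g=W_g\cup Q_g$. Each $Q_g$ meets $O(1)$ of the sets $W_f$ and $Q_f$. The additional conflicts thus form a graph with an orientation of bounded out-degree, which is also $O(1)$-colorable. Take the common refinement of the colorings. $\square$

### 3.3 The Virtual Schedule

On each selected spine, place *stations* at distances $K,2K,\ldots$ from one gate, for as long as they are at least $K$ from the other. Add a maximal set of *free* stations outside the selected channels, with pairwise distances at least $K$. Any two stations are then at least $K$ apart.

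A station is *open* if it is free, or if it is the station of a spine that is nearest to a live gate. All other stations are *inner*. The *virtual graph* joins consecutive stations of a spine, and it joins open stations at distance at most $5K$.

Assign the garages in each selected channel evenly to its inner stations. Assign every other garage to a nearest free station. Each station receives $O(1)$ garages. By greedy edge coloring, we can split the robots into $O(1)$ *batches*, in each of which a station is the first station of at most one robot and the last station of at most one robot. We route one batch at a time, while the other robots stay in their garages.

Convert each given path into a virtual path. Replace each vertex outside the selected channels by a nearest free station. Replace each visit to a selected channel by the corresponding run of its stations. Then erase loops. Since channels have size $O(T)$, the virtual paths have length and congestion $O(T)$.

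We use the theorem of Leighton, Maggs and Rao [17], in the algorithmic form of [18]. *Packets with edge-simple paths of congestion $C$ and dilation $D$ can be scheduled in $O(C+D)$ steps, with queues of absolute constant size at the edges. Such a schedule can be found in randomized polynomial time.*

Apply it to a network that has one directed triangle for each station, with all triangles sharing one node. A virtual path becomes a sequence of triangles. We obtain a schedule of $O(T)$ steps, in which robots advance by at most one station per step. Each station holds at most $q$ robots, counting those that have not started or have finished. Here $q$ is an absolute constant, independent of $K$.

Split each step into $O(1)$ steps, in each of which the moving robots use distinct virtual edges that are as far apart as we need. The result is the *virtual schedule*. It has $O(T)$ steps and at most $2q$ robots per station.

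Give each station a *platform*: a path of $2q\leqslant K/10$ vertices that starts at the station, and that runs along the spine if the station is on one. Between operations, all robots of the batch stand on platforms.

A connected set $Y$ meets at most $4|Y|/K+1$ platforms. Indeed, the open balls of radius $K/2$ around the stations are disjoint. If $Y$ meets a platform, then it either lies in the corresponding ball or has at least $K/4$ vertices in it. So a connected set of size $O(\ell)$ holds $O(q\ell/K)$ robots. We fix $K$ so large that this is at most $\ell/100$ for all the sets to which we apply Lemma 6.

### 3.4 Executing the Virtual Schedule

Inside a channel we do not try to keep robots in the right order. At every virtual time we maintain only the following.

- Every platform holds the right *number* of robots.
- Every open station holds the right robots.
- The inner stations of each channel together hold the right *set* of robots.

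***Loading*** In each selected channel, move the robots from their garages to the platforms by an unlabeled motion. Then move the remaining robots to their free stations, along a shortest-path forest. This takes $O(T)$ steps.

***Moves*** A virtual move between two inner stations is executed as an unlabeled motion on the part of the spine that spans their platforms. It shifts each robot by at most one station.

A virtual move with an open endpoint is executed exactly. By Proposition 2, some connected set of size $O(K)$ contains both platforms and a $(K/100)$-yard. We make the unlabeled move in this set and correct the labels by Lemma 6(2). Simultaneous moves use disjoint sets, so a virtual step costs $O(1)$ steps.

For this to work, a robot that is about to leave a channel must really be at the last inner station. We now arrange this.

***Corrections*** Consider a selected channel of length $L$. Let $h$ be the largest integer with $50\cdot2^hK\leqslant L$. Number its inner stations $u_1,u_2,\ldots$ from a live gate $g$. There are more than $40\cdot2^h$ of them.

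For $j\leqslant h$ and a virtual time $t$ divisible by $2^j$, let $E(t,j)$ be the set of robots that are at inner stations of the channel at time $t$ and that leave toward $g$, from $u_1$, during the next $2^j$ virtual steps. In the virtual schedule they are at $u_1,\ldots,u_{2^j}$. So these platforms hold at least $|E(t,j)|$ robots.

The *correction of level $j$* takes the members of $E(t,j)$ that really stand beyond $u_{2^j}$, and exchanges them with equally many non-members on $u_1,\ldots,u_{2^j}$. At each virtual time we perform the corrections that are due, in decreasing order of level. After level 0, a robot that leaves in the next step is at $u_1$, as required.

**Lemma 8.** *For $j<h$, a correction of level $j$ involves only robots on $u_1,\ldots,u_{4\cdot2^j}$.*

*Proof.* We use induction over the corrections, in order of execution. Let $t'\in\{t,t-2^j\}$ be divisible by $2^{j+1}$. Virtual paths are simple, so a robot that enters after time $t'$ and leaves toward $g$ must cross the whole channel. This takes more than $2^h$ steps. Hence $E(t,j)\subseteq E(t',j+1)$, and after the correction of level $j+1$ at time $t'$ these robots were on $u_1,\ldots,u_{2^{j+1}}$.

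Since then, the corrections at $g$ have involved only these first $2^{j+1}$ stations. For level $j$ this holds because $E(t',j)\subseteq E(t',j+1)$, and for lower levels it holds by induction.

Corrections at the other gate do not affect our robots. They involve only the $2^{h+1}$ inner stations at the far end and robots that leave at that end. Finally, the at most $2^j$ virtual steps since $t'$ have shifted each robot by at most $2^j$ stations in total. So our robots are among the first $3\cdot2^j$ stations. $\square$

Let $\ell=2^jK$. For $j<h$, Lemma 8 shows that the correction takes place within $Q_g$. For $j=h$, the set $Q_g$ is the entire spine. By Lemmas 6(1) and 7, all corrections of level $j$ that are due at one time can be performed in $O(2^j)$ steps.

They are due once every $2^j$ virtual steps, and $2^j=O(T)$. Thus each of the $O(\log T)$ levels costs $O(T)$ steps in total.

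***Unloading*** Robots at free stations go to their garages along the shortest-path forest. In each channel, choose an unlabeled motion from the occupied positions to the target garages. Before executing it, permute the robots by Lemma 6(2), so that each will arrive at its own garage. The channels with a given value of $h$ are handled together, using Lemma 7. The total cost is $\sum_hO((h+1)2^h)=O(T\log T)$.

This completes the proof of Theorem 1. $\square$

## 4 Analysis

**Theorem 2.** *Given $m$ unit-disc robots with disjoint revolving areas in a polygonal workspace $\mathcal{W}$ of complexity $n$, one can compute a plan of makespan*

$$O\big(\mathrm{OPT}\cdot\log\min\{m,\mathrm{OPT}\}\big),$$

*or report that no plan exists, in expected time polynomial in $m$, $n$ and the diameter of $\mathcal{W}$.*

*Proof.* In the first unit of time every robot moves to $c_{s_i}$, and in the last it moves from $c_{t_i}$ to $t_i$.

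A robot in a small component has a geodesic of length $O(1)$ from $e_{s_i}$ to $e_{t_i}$, which is near only $O(1)$ other such geodesics. We move these robots first, in $O(1)$ classes of distant robots, while all others are parked. This takes $O(1)$ time.

For the remaining robots we construct the roadmap, which has polynomial size. The algorithm of Srinivasan and Teo [25] finds, in polynomial time, paths whose congestion plus dilation is within a constant factor of the minimum. In a graph of bounded degree, edge congestion and vertex congestion differ by a constant factor. So by Lemma 3 these paths satisfy the hypothesis of Theorem 1 with $T=O(\mathrm{OPT})$. Lemma 4 turns the resulting schedule into a plan. $\square$

## 5 Approximating the Makespan for $d\geqslant3$ is NP-Hard

Above the plane, obstacles can confine balls to *rails* that are arbitrarily close together. Let $H$ be the hyperplane $x_d=0$.

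**Lemma 9.** *Let $P$ be a union of rational segments in a box of polynomial size, containing start and target positions that are at least 20 apart. Let $\tau\leqslant1$ be inverse polynomial. One can construct in polynomial time a workspace with disjoint revolving areas in which:*

1. *$P\subseteq\mathcal{F}$, and every point of $\mathcal{F}$ is within distance 3 of $P$.*
2. *If $x\in\mathcal{F}$ is at distance at least 5 from the starts and targets, and all points of $P$ within distance 3 of $x$ lie in $H$, then $x$ is within distance $\tau$ of $P$.*

*Proof.* Let $U$ be the union of the open unit balls centered on $P$ and the open balls of radius 2 around the starts and targets. Take a grid whose cubes have diameter less than $\tau^2/4$, and let $\mathcal{W}$ be the union of the cubes that meet $U$. The first claim is immediate.

For the second, suppose that $x$ is farther than $\tau$ from $P$. Move $x$ perpendicularly away from $H$ by $1-\tau^2/10$, to a point $y$. Every $p\in P\cap H$ satisfies

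$$\|y-p\|^2\geqslant\tau^2+(1-\tau^2/10)^2\geqslant(1+\tau^2/4)^2.$$

The other points of $P$ are farther than 2 from $y$, and the starts and targets are farther than 4. So a cube containing $y$ misses $U$, and $y\in\mathcal{O}$. Since $\|x-y\|<1$, we have $x\notin\mathcal{F}$. $\square$

### 5.1 Three Dimensions

We are given a monotone formula that is a conjunction of *clauses*, each a disjunction of *terms*, each a conjunction of variables. We seek the least number $k^*$ of true variables that satisfy it. Dinur and Safra [13] proved that $k^*$ is NP-hard to approximate within $2^{(\log M)^{1-\varepsilon}}$ for every $\varepsilon>0$, where $M$ is the size of the formula.

**Theorem 3.** *For every $\varepsilon>0$, it is NP-hard to approximate $\mathrm{OPT}$ in $\mathbb{R}^3$ within $2^{(\log m)^{1-\varepsilon}}$.*

*Proof.* Number the occurrences of variables $1,\ldots,M$, and number the variables by integers that are at most $M$. Let $\ell=10M^2$ and $w_v=\ell+10Mv$. Let $N$ be an odd multiple of 3 that is a sufficiently large polynomial in $M$.

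For occurrence $r$, of variable $v$, draw a *serpentine* in $H$, made of legs parallel to the $x$-axis. The entrance leg runs from $x=-3\ell$ to $x=3r+w_v$. It is followed by $N$ *middle legs* that run back and forth over the interval $I_r=[3r-w_v,\,3r+w_v]$. The exit leg runs from $x=3r-w_v$ to $x=3\ell$.

Successive legs lie $\delta=1/(2M(N+2))$ apart and are joined at their ends. The serpentines occupy successive bands of the strip $0\leqslant y\leqslant1/2$. Intervals of the same variable are translates of each other. An interval of a smaller variable lies inside any interval of a larger one, with margin at least 7.

Outside the strip, the entrance and exit legs fan out in $H$ until they are 30 apart, and they continue in $H$ for 20 more units. There is one robot for each clause. For each term of the clause, a rail leads from its start, through the serpentines of the term in increasing order of variables, to its target.

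The connections use the third dimension. They have polynomial length, independent of $N$. They keep distance 20 from everything else, except where they attach and where the rails of one robot branch at its start or merge at its target.

Apply Lemma 9 with $\tau=\delta/3$. Each robot is confined to its own rails, and in the strip it stays within $\tau$ of them. We claim that $\mathrm{OPT}=\Theta(k^*N\ell)$, which proves the theorem.

*Upper bound.* Given a satisfying assignment, let each robot follow a true term. Process the true variables in increasing order. The robots that need variable $v$ line up on their entrance legs, at $x=-3\ell+3r$. They then traverse their serpentines in lockstep, in $O(N\ell)$ time. Their $x$-coordinates always differ by at least 3. All other travel is done by one robot at a time, while the rest wait on isolated parts of their rails. For large $N$ it takes $O(N\ell)$ time in total.

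*Lower bound.* In any plan, every robot traverses all the serpentines of one of its terms. So the set $S$ of variables with a traversed serpentine satisfies the formula. For each $v\in S$ choose one traversal. Within it, choose a time interval in which the robot gets from middle leg $N/3$ to middle leg $2N/3$ while staying on the legs between them.

Divide time into phases of length $N\ell/4$. Call $v$ *present* in a phase that meets its interval. A leg takes more than $\ell$ time to traverse, so the robot of a present variable stays on its middle legs throughout the phase.

Two robots on middle legs collide if their $x$-coordinates are equal. Since the intervals $I_r$ are nested, only the robot of the smallest present variable can traverse a whole leg in that phase. Each of the others advances by at most one leg.

If every $v\in S$ is the smallest present variable in some phase, then there are at least $|S|$ phases. Otherwise some robot needs at least $N/3\geqslant|S|$ phases. The makespan is also at least $N\ell$, so in both cases it is $\Omega(|S|N\ell)$. $\square$

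### 5.2 Four or More Dimensions

Zuckerman [26] proved that the chromatic number $\chi$ of a graph with $m$ vertices is NP-hard to approximate within $m^{1-\varepsilon}$, for every $\varepsilon>0$. Coloring was used earlier to show the hardness of routing packets that may not wait [8]. Our robots may wait and backtrack freely.

**Theorem 4.** *For every $d\geqslant4$ and $\varepsilon>0$, it is NP-hard to approximate $\mathrm{OPT}$ in $\mathbb{R}^d$ within $m^{1-\varepsilon}$.*

*Proof.* We use one robot per vertex of a graph with $\chi\geqslant2$, and we draw the rails in a three-dimensional subspace of $H$. Let $\ell=m^5$, $X=\ell+5m^2+3m+3$ and $\delta=1/(30m)$.

Give each *non-adjacent* pair $i<j$ its own window of length 10 in $[\ell,\ell+5m^2]$. Define functions $y_i:[0,X]\to[-1,1]$ as follows. In the middle six units of the window of $i<j$, we have $y_i=1$ and $y_j=-1$. These two functions are linear on the two units at each end of the window. Everywhere else the functions are 0. For adjacent $i$ and $j$ we thus have $|y_i-y_j|\leqslant1$ throughout.

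The rail of robot $i$ has two strands, $(x,y_i(x),k\delta)$ for $k=2i$ and $k=2i+1$, joined by a segment at $x=X$. Strand $k$ continues straight from $(0,0,k\delta)$ to $(-100m,30k,k\delta)$. These two endpoints are $s_i$ and $t_i$. Apply Lemma 9 with $\tau=\delta/3$. We claim that $\mathrm{OPT}=\Theta(\chi\ell)$.

*Lower bound.* To change strands, robot $i$ must have $x\geqslant X-\tau$ at some time $a_i$. At that time every other robot has a smaller $x$-coordinate, or the two would collide.

Let $i$ and $j$ be adjacent. At some time between $a_i$ and $a_j$ their $x$-coordinates are equal. This common value is less than 1, since otherwise the robots would be less than 2 apart. Hence $|a_i-a_j|>\ell$. Grouping the times $a_i$ into intervals of length $\ell$ gives a proper coloring, so $\mathrm{OPT}\geqslant(\chi-1)\ell$.

*Upper bound.* We move one color class at a time. Its robots line up 3 apart and advance together to just before the windows, in $O(\ell)$ time.

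Two consecutive robots can now swap places in $O(m^3)$ time. Those ahead of them wait beyond the windows, and those behind them stay put. One of the two stands in the center of their window, and the other passes it at distance at least 2. With $O(m^2)$ swaps, every robot can be brought to the front, where it goes to $x=X$ and changes strands. The class then returns together. It has used $O(\ell)$ time in total. $\square$

## 6 Conclusions and Further Research

In the plane, with disjoint revolving areas, congestion and dilation determine the optimal makespan up to a logarithmic factor. In higher dimensions no polynomial-time algorithm comes this close unless P = NP.

The main question we leave open is whether a constant factor is possible in the plane. The logarithm arises only in Section 3.4, and we know of no instance that requires it.

It would also be desirable to allow overlapping revolving areas, which calls for a version of Lemma 2 in which parked robots give way to each other as well. Another goal is to remove the dependence of the running time on the diameter. Finally, in $\mathbb{R}^3$ there remains a gap between Theorem 3 and the factor $O(m)$.

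## A Proof of Proposition 2

***First claim*** Let $k=\ell/100$. Let $X$ be a selected channel of length $L\geqslant50\ell$, with gates $g$ and $g'$, where $g$ is live. Suppose that no $k$-yard with at most $5\ell$ vertices contains $g$. We call the channels selected before $X$ *earlier*. Their lengths are at least $L$.

Let $I$ be the set of vertices of $X\setminus\{g\}$ within distance $10\ell$ of $g$ in $X$. Run two breadth-first searches from $g$, each to depth at most $4\ell$: the *inner* search in $X$, and the *outer* search in $G-I$. They share only $g$, and there are no other edges between them.

Call a search *thin* if it reaches depth $h$ and finds fewer than $h+2k$ vertices. A search that is not thin contains a rooted tree of height $h$ with exactly $h+2k$ vertices. Together with $k$ vertices of the other search as a trunk, this tree forms a $k$-yard. The inner search always supplies a trunk, so the outer search is thin. We distinguish three cases.

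(i) *The outer search ends at depth $h<4\ell$.* It then finds an entire component $Z$ of $G-I$, with fewer than $5\ell$ vertices. This component is too small to contain an earlier channel, or the part of the spine between $g'$ and $I$. So it meets neither.

If $g'$ is not live, then $X\cup Z$ is a component of $G$ with fewer than $100T$ vertices, contrary to (2). If $g'$ is live, take as gates $g'$ and a deepest vertex of $Z$, which is not live. Then $X\cup Z$ has length $L+h>L$ and excess at most $L/4+2k\leqslant L/2$. It is a channel that should have been selected in preference to $X$.

In the remaining cases the outer search supplies a trunk, so both searches are thin. In each of them, fewer than $2k$ layers have more than one vertex.

(ii) *The outer layers up to depth $2\ell$ meet neither $X\setminus\{g\}$ nor an earlier channel.* Choose an outer layer with a single vertex $y$, at depth $s\in(\ell,2\ell)$. Add the layers up to $s$ to $X$, and take $g'$ and $y$ as gates. The length grows by $s$, and the excess grows by at most $2k\leqslant s/4$. Again we have a channel that should have been preferred.

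(iii) *These layers meet $X\setminus\{g\}$ or an earlier channel.* Choose an outer layer with a single vertex $y$, at depth $s\in(3\ell,4\ell)$, and let $Z$ be the union of the layers up to $s$. In $G-I$, the set $Z$ can be left only through $y$.

An earlier channel that meets $Z$ is too large to lie in $Z$, so it contains $y$. Likewise, if $Z$ meets $X\setminus\{g\}$, then it contains $g'$, and the spine leads from $g'$ to $y$. So only one of these channels meets $Z$. If it is $X$, then $X\cup Z$ is a component of $G$, contrary to (2).

Otherwise it is an earlier channel $X'$, which the search first enters through a gate $f$. Its other gate $f'$ is not in $Z$, or else its spine would pass through $y$ twice. Choose an inner layer with a single vertex $y'$, at depth $s'\in(\ell,2\ell)$, and let $Z'$ be the union of the inner layers up to $s'$.

In $X'\cup Z\cup Z'$, only $f'$ and $y'$ can have outside neighbors. The distance between them exceeds the length of $X'$ by $s'$ plus the depth of $f$. Since $X'$ has a vertex in every layer from that of $f$ to that of $y$, the excess grows by at most $4k\leqslant s'/4$. This is a channel that avoids all channels selected before $X'$ and is longer than $X'$, a contradiction.

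***Second claim*** Let $k=K/100$, and let $v$ lie outside the selected channels. If a selected channel is within distance $500K$ of $v$, then so is one of its live gates, and the first claim applies with $\ell=K$.

Otherwise, take a shortest path $P$ of length $400K$ from $v$. It exists by (2), since $T$ is large and the degrees are bounded. Consider the components of $G-P$ that are adjacent to a vertex of $P$ other than its first $k$ and last $k$ vertices.

Suppose that they have at least $k$ vertices in total. Hang $k$ of these vertices on the middle part of $P$, as a forest. We obtain a $k$-yard: its trunk is the first $k$ vertices of $P$, and its downward-closed sets are the forest and the last $k$ vertices of $P$.

Suppose that they have fewer than $k$ vertices. Since $P$ is a shortest path, the neighbors on $P$ of a component with $b$ vertices span an interval with at most $b$ interior vertices. So we can choose vertices $g$ and $g'$ of $P$, at positions in $[K,2K]$ and $[398K,399K]$, that are interior to no such interval.

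The subpath from $g$ to $g'$, together with the components adjacent to its interior, is then a channel. It has length more than $100K$ and excess less than $k$, and it is disjoint from all the selected channels. This contradicts the termination of the selection. $\square$
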